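\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbL{\mathbb{L}}
\def\bbP{\mathbb{P}}
\def\FFF{\mathfrak{F}}
\def\OO{\mathcal{O}}
\def\WW{\mathcal{W}}
\def\HH{\mathsf{H}}
\def\Sym{\widehat{\mathrm{Sym}}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\sk{\vspace{2mm}}

\title{Local M{\o}ller maps and the reconstruction\\ of gauge theories from tree amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
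\maketitle

\begin{abstract}
\noindent We classify the local perturbative interactions of a free gauge theory on Minkowski spacetime in terms of on-shell data. Two interactions are related by a local M{\o}ller map, i.e.\ by a local field redefinition, if and only if their tree amplitudes agree. Moreover, \textit{every} family of rational amplitudes with simple poles and factorizing residues arises from a local solution of the classical master equation. These results hold at all multiplicities, for any finite collection of massive fields and massless integer spin fields in dimension $D\geq 5$. In four dimensions the first result remains true, and the only obstruction to the second lies in the three-point amplitude. For real and Lorentz invariant amplitudes we prove that an electric-magnetic duality rotation always removes this obstruction.
\end{abstract}

\paragraph*{Keywords:} M{\o}ller maps, BV formalism, scattering amplitudes, Noether procedure
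\vspace{-2mm}

\paragraph*{MSC 2020:} 70S15, 81T70, 81U20, 13C15

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Benini, Grant-Stuart, Musante and Schenkel \cite{BGMS} asked when the observables of a perturbatively interacting classical field theory are isomorphic to those of its free part. They found that such an isomorphism, called a M{\o}ller map, exists for interacting Klein-Gordon fields, while ghost zero modes obstruct it for non-Abelian Chern-Simons and Yang-Mills theories. Their definition does not keep track of where an observable is localized, which is why it cannot tell $\Phi^4$-theory from a free field. Since the physical content of a field theory lies in its net of local observables, one is led to ask for M{\o}ller maps that preserve localization, and more generally for a classification of all interactions up to such maps.
\sk

In this paper we solve this problem for translation invariant theories on Minkowski spacetime. The answer compares the two standard ways of constructing perturbative theories of particles with spin. In the Noether procedure one deforms a free action and its gauge symmetries by local terms, which amounts to solving the classical master equation (Definition \ref{def:interaction}). In the on-shell approach there are no fields or gauge symmetries. One looks for rational functions of complex on-shell momenta and physical polarizations whose only singularities are simple poles, with residues given by products of lower amplitudes (Definition \ref{def:Smatrix}). Feynman rules lead from the first kind of object to the second. Our main results show that they induce a bijection
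\begin{flalign}\label{eqn:bijection}
\frac{\{\text{local solutions of the classical master equation}\}}{\text{local M{\o}ller maps}}
~\stackrel{\cong}{\longrightarrow}~\{\text{tree S-matrices}\}\quad,
\end{flalign}
with one qualification in four dimensions which is explained below.
\sk

Injectivity is our uniqueness theorem (Theorem \ref{theo:uniqueness}). In particular, a localization preserving M{\o}ller map in the sense of \cite{BGMS} exists exactly when all tree amplitudes vanish (Corollary \ref{cor:free}). Surjectivity is our reconstruction theorem (Theorem \ref{theo:reconstruction}). It produces from the amplitudes alone a local action, its non-linear gauge transformations and all higher structure functions of the gauge algebra. It also works order by order, so that the Noether procedure is obstructed at a given order if and only if consistent factorization fails at that order. These theorems assume no bound on spins or on the number of derivatives, no behavior at large complex momenta and no Lorentz invariance. They also cover $r$-form gauge fields when $2D\geq 3r+5$.
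\sk

For gauge theories in $D=4$ the map \eqref{eqn:bijection} is not surjective. A magnetic charge, for instance, has a three-point amplitude which comes from no local vertex. Theorem \ref{theo:reconstruction} shows that the three-point amplitude is the only obstruction. We then prove that every real and Lorentz invariant tree S-matrix of matter and integer spin gauge fields comes from a local action after an electric-magnetic duality rotation (Theorem \ref{theo:4d}). Neither the rotation nor the reality condition can be omitted (Example \ref{ex:dyon}).
\sk

The proofs rest on the following observation. As long as no external momentum vanishes, the complex of vertices is locally a Koszul resolution of the bundle of polarizations. The factorization of an amplitude then allows one to solve the master equation locally in momentum space, with solutions that agree on overlaps up to exact terms. This breaks down at zero momentum, which is where the ghost zero modes of \cite{BGMS} live. A depth estimate (Proposition \ref{propo:depth}) shows that the solution nevertheless extends across this locus, except for cubic vertices in four dimensions. All of our results concern tree amplitudes of finitely many fields, and the three-point amplitude at complex momenta counts as part of the S-matrix.
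\sk

The paper is organized as follows. Section \ref{sec:conventions} fixes conventions and states the commutative algebra that we need. Section \ref{sec:BV} introduces free theories, interactions and tree S-matrices. The uniqueness and reconstruction theorems are proven in Section \ref{sec:Moeller}, and Section \ref{sec:4d} treats four dimensions.

\paragraph{Comparison to earlier work:}
The invariance of amplitudes under field redefinitions is the equivalence theorem \cite{KOS}, and Theorem \ref{theo:uniqueness} contains its converse. Tree amplitudes are interpreted through $L_\infty$ minimal models in \cite{NR,Arvanitakis,MSW}. The closest work in method is that of N\"utzi and Reiterer \cite{NR}. They treat the amplitudes of four-dimensional Yang-Mills theory and gravity as sections of sheaves on the variety of on-shell momenta, prove factorization along its prime divisors, and use Hartogs extension to characterize these amplitudes by their residues. Section \ref{sec:BV} follows their point of view. They do not consider the passage from amplitudes back to local actions.
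\sk

The cohomological form of the Noether procedure is due to Barnich and Henneaux \cite{BH}. For the on-shell approach see \cite{BC,MR,AHH}. The correspondence between vertices and \textit{contact} amplitudes is the linearization of \eqref{eqn:bijection} at the free theory. It has been developed for operator bases of effective field theories \cite{HLMM}, for four photons or gravitons \cite{Chowdhury} and for higher spin vertices \cite{FKM}, and cubic transverse-traceless vertices are lifted off-shell in \cite[Appendix A]{GMS}. Relations between deformation equations and Ward identities for sums of Feynman diagrams, such as \eqref{eqn:Ward} below, are also known, see e.g.\ \cite{Taronna,Ponomarev}. The mismatch between cubic vertices and three-point amplitudes in $D=4$ is analyzed in \cite{CJM}. The form of the soft couplings in Section \ref{sec:4d} and the conflict between electric and magnetic charges go back to Weinberg \cite{Weinberg1,Weinberg2}, and the rotation of mutually local charges to electric ones is familiar for spin $1$, see e.g.\ \cite{dWST}. The equivalence of the two approaches is often taken for granted, but we know of no earlier proof of \eqref{eqn:bijection} for gauge theories or of Theorem \ref{theo:4d}.

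\section{\label{sec:conventions}Notation and conventions}
We work over $\bbC$ and use the conventions of \cite{BGMS} for cochain complexes. In particular, $\gamma$ is the Koszul braiding and $\partial$ is the differential on internal homs. To allow for fermions, vector spaces may carry an additional parity which enters the sign rule. All structure maps, vertices and amplitudes are even for this parity. We denote by $M$ the $D$-dimensional Minkowski spacetime of signature $(+,-,\dots,-)$ and by $V=\bbC^D$ the complexified momentum space, with bilinear form $p\cdot p'$ and $p^2=p\cdot p$.
\sk

Modules over a ring are identified with sheaves on its spectrum. Points are scheme-theoretic, so a point of codimension one is the generic point of a prime divisor. The zero module has infinite depth. We use three standard facts.
\begin{itemize}
\item[(C1)] If a closed subscheme of an affine space is defined by $c$ equations and has codimension $\geq c$, then these equations form a regular sequence at each of its points and the subscheme is Cohen-Macaulay. It is reduced if it is generically smooth. A rational section of a vector bundle over an open subset of it is regular if it is regular at all points of codimension one. See \cite{BrunsHerzog}.
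\item[(C2)] Let $L=(L^{-a}\to\cdots\to L^0)$ be a complex of finite free modules over a regular local ring of dimension $b\geq a$. If $\HH^iL$ has finite length for all $i<0$, then $\HH^iL=0$ for all $i<0$ and the cokernel of $L^{-1}\to L^0$ has depth $\geq b-a$. These are the acyclicity lemma \cite[Lemme I.1.8]{PS} and the Auslander-Buchsbaum formula.
\item[(C3)] Let $B$ be a coherent sheaf on a Noetherian scheme $U$ and let $Z\subseteq U$ be closed. The restriction $B(U)\to B(U\setminus Z)$ is injective if $\operatorname{depth}B_x\geq 1$ for all $x\in Z$, and bijective if $\operatorname{depth}B_x\geq 2$ for all $x\in Z$. See \cite[Section 5.10]{EGA}.
\end{itemize}

\section{\label{sec:BV}BV formalism and tree amplitudes}
Consider a complex of fields $\FFF=(C^\infty(M,E),\dd)$, where $E$ is a finite-dimensional graded vector space in degrees $\{-r,\dots,r+1\}$ and $\dd$ is a differential operator with constant coefficients. Theories without gauge symmetries have $r=0$ and ordinary gauge theories have $r=1$. We work with the dual space $G:=E^\ast$, which lies in degrees $\{-r-1,\dots,r\}$. The transposed symbol of $\dd$ is a polynomial family of differentials $\delta_0(p)$ on $G$, for $p\in V$.
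\sk

A \textit{kernel} is a rational family of linear maps $\kappa(p):G\otimes G\to\bbC$ such that $\kappa(-p)\,\gamma=\kappa(p)$. Kernels form a complex with
\begin{flalign}
\partial\kappa\,=\,-(-1)^{|\kappa|}\,\kappa\,\big(\delta_0(p)\otimes\id+\id\otimes\delta_0(-p)\big)\quad.
\end{flalign}
The antibracket is given by a constant non-degenerate kernel $\omega$ of degree $1$ with $\partial\omega=0$.
\begin{defi}\label{def:free}
The triple $(G,\delta_0,\omega)$ is a \textit{free theory} if the following conditions hold.
\begin{itemize}
\item[(F1)] For every $p\neq0$, the cohomology of $(G,\delta_0(p))$ lies in degrees $\{-1,0\}$.
\item[(F2)] There are finitely many distinct masses $m_a\geq0$ and a polynomial family $h(p):G\to G$ of degree $-1$ such that $\delta_0\,h+h\,\delta_0=q\,\id$, where $q(p):=\prod_a(p^2-m_a^2)$.
\end{itemize}
\end{defi}
Condition (F1) says that all gauge symmetries are accounted for by ghosts, and (F2) says that there is a propagator with simple poles. The map $h$ is a Green's witness in the spirit of \cite{BMS}. Finite direct sums of free theories are free theories. \textit{Throughout the paper we fix a free theory and assume that}
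\begin{flalign}\label{eqn:dimension}
D\,\geq\,4\quad,\qquad 2D\,\geq\,3r+5\quad.
\end{flalign}
For $r\leq1$ the second inequality follows from the first.
\begin{ex}\label{ex:matter}
For $r=0$ condition (F1) is empty, and (F2) says that $q$ times the inverse of the kinetic operator is polynomial. This holds for Klein-Gordon, Dirac and Proca fields, and for the massive fields of arbitrary spin of \cite{SH}, because in each case the Klein-Gordon equation is a differential consequence of the field equations.
\end{ex}
\begin{ex}\label{ex:forms}
An $r$-form gauge field has the complex $\Omega^0\to\cdots\to\Omega^r\to\Omega^{D-r}\to\cdots\to\Omega^D$, with $\dd_{\mathrm{dR}}\ast\dd_{\mathrm{dR}}$ in the middle and $\dd_{\mathrm{dR}}$ elsewhere. Condition (F1) follows from exactness of $p\wedge(-)$ for $p\neq 0$. Up to signs, the witness is the Hodge operator in the middle and the codifferential elsewhere.
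\end{ex}
\begin{ex}\label{ex:Fronsdal}
The massless field of integer spin $s\geq1$ \cite{Fronsdal} has $r=1$. The cases $s=1,2$ are the Maxwell field and linearized gravity. Here $E^{-1}\cong E^2$ consists of traceless symmetric tensors of rank $s-1$ and $E^0\cong E^1$ of double-traceless symmetric tensors of rank $s$. Up to constant factors, the symbol of $\dd$ is
\begin{flalign}
E^{-1}\xrightarrow{~\mathcal{G}~}E^0\xrightarrow{~p^2-\mathcal{G}\mathcal{D}~}E^1\xrightarrow{~\mathcal{D}~}E^2\quad,
\end{flalign}
where $\mathcal{G}$ is the symmetric product with $p$ and $\mathcal{D}$ is the de Donder operator. Both are linear in $p$, they satisfy $\mathcal{D}\mathcal{G}=p^2$, and $\mathcal{D}$ is a multiple of the adjoint of $\mathcal{G}$ for Fronsdal's bilinear form. Since $\mathcal{G}$ is injective for $p\neq0$, condition (F1) holds. The transpose of $(\mathcal{D},\id,\mathcal{G})$ is a witness for $q=p^2$. We denote this free theory by $G_s$.
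\end{ex}

\begin{propo}\label{propo:normalform}
Locally on $V\setminus\{0\}$, the complex $(\OO_V\otimes G,\delta_0)$ is a direct sum of a contractible complex and of copies of $q:\OO_V\to\OO_V$ in degrees $\{-1,0\}$.
\end{propo}
\begin{proof}
Over the local ring of a closed point $p\neq0$, split off a contractible summand so that the remaining differential vanishes at $p$. By (F1) the remainder is a two-term complex $\alpha:L^{-1}\to L^0$, and (F2) provides $\alpha'$ with $\alpha\alpha'=q\,\id$ and $\alpha'\alpha=q\,\id$. If $q(p)\neq0$, this forces $L=0$. Otherwise differentiate both identities at $p$ in a direction in which $q$ has non-zero derivative. Such a direction exists because $p\neq0$ and the masses are distinct. Since $\alpha(p)=0$, we find that $\alpha'(p)$ is invertible. Hence $\alpha=q\,\alpha'^{-1}$.
\end{proof}
It follows that the degree $0$ cohomology sheaf is a vector bundle $W$ on the mass shell $Y:=\{q=0\}\setminus\{0\}$. Its fiber $W_p=\HH^0(G,\delta_0(p))$ is dual to the space of physical polarizations. Let $\Pi$ be the polynomial kernel obtained by symmetrizing $-\omega\,(h(p)\otimes\id)$. Then $\partial\Pi=q\,\omega$, so the \textit{propagator} $\Delta:=\Pi/q$ satisfies $\partial\Delta=\omega$. On $Y$ the kernel $\Pi$ is a cochain map and induces the polarization sum
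\begin{flalign}
\beta\,:\,W_p\otimes W_{-p}~\longrightarrow~\bbC\quad.
\end{flalign}
This does not depend on $h$, since for local $0$-cocycles $a,b$ with $q\,a=\delta_0a'$ one has $\Pi(a\otimes b)=-\omega(a'\otimes b)$.
\sk

We now turn to interactions. For a finite set $N$ with $n=|N|\geq3$ elements, let
\begin{flalign}
P_N\,:=\,\Big\{(p_i)\in V^N\,:\,\sum_i p_i=0\Big\}\quad,\qquad C_N\,:=\,\OO(P_N)\otimes G^{\otimes N}\quad,
\end{flalign}
where the differential $\delta_0$ of $C_N$ acts by $\delta_0(p_i)$ on the $i$-th factor. The permutation invariant elements of $C_N$ are the Feynman vertices of translation invariant local functionals of order $n$ in the fields, ghosts and antifields.
\sk

A \textit{channel} of $N$ is an unordered partition $e=\{I,J\}$ with $|I|,|J|\geq2$. Its momentum $p_e=\pm\sum_{i\in I}p_i$ is defined up to sign, and we put $q_e:=q(p_e)$. The channel is \textit{on-shell} at the points where $q_e$ vanishes. Adding a new leg to $I$ and to $J$ gives sets $I^+$ and $J^+$, and momentum conservation gives maps from $P_N$ to $P_{I^+}$ and $P_{J^+}$. For a kernel $\kappa$ and elements $a\in C_{I^+}$, $b\in C_{J^+}$, we write $\kappa_e(a\otimes b)$ for the rational section of $C_N$ obtained by contracting the two new legs with $\kappa$.
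\begin{defi}\label{def:interaction}
An \textit{interaction} is a family $S=\{S_N\in C_N^0\}_{|N|\geq3}$, equivariant under bijections of finite sets, which satisfies
\begin{flalign}\label{eqn:master}
\delta_0S_N+O_N\,=\,0\quad,\qquad O_N\,:=\,\sum_{e}\omega_e\big(S_{I^+}\otimes S_{J^+}\big)\quad.
\end{flalign}
An \textit{interaction up to order $n$} is such a family defined for $|N|\leq n$.
\end{defi}
Equation \eqref{eqn:master} is the classical master equation, expanded in the number of fields, see \cite{BH,JRSW}. The components of $S$ which involve antifields describe the deformation of the gauge transformations and of their algebra.
\sk

Amplitudes live on the scheme $X_N\subseteq P_N$ defined by $q(p_i)=0$, for all $i\in N$. We call a point of $P_N$ \textit{soft} if some $p_i$ vanishes there, and we write $P_N^\circ$ and $X_N^\circ$ for the open subsets of non-soft points. A \textit{tree} will have the set $N$ as its external edges and vertices of valence $\geq3$. Each of its internal edges determines a channel.
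\begin{propo}\label{propo:kinematics}
Let $\Gamma$ be a tree with $i$ internal edges. The subset of $P_N$ on which $q$ vanishes for all $n+i$ edges of $\Gamma$ has codimension $\geq n+i$. The part of it on which some edge has zero momentum has codimension $>n+i$.
\end{propo}
\begin{proof}
Replacing the defining equations by their top degree parts cannot lower the dimension, so we may assume that $q=p^2$. Put $\nu:=D-1\geq3$ and
\begin{flalign}
\phi(0):=-\nu\quad,\qquad\phi(2):=0\quad,\qquad\phi(j):=(j-2)\,\nu-1\quad\text{for }j\geq3\quad.
\end{flalign}
Given a null vector $p\neq0$ and $j\geq 2$, the set of $(j-1)$-tuples of non-zero null vectors with sum $-p$ has dimension $\leq\phi(j)$. This is clear for $j=2$. For $j\geq3$ the $j-1$ null conditions have independent differentials unless all vectors are parallel to $p$, and the parallel tuples form a set of dimension $j-2\leq\phi(j)$.

Let $j_v$ be the valences of the $i+1$ vertices. Since $\sum_v(j_v-2)=n-2$, we have $\dim P_N-n-i=\nu+\sum_v\phi(j_v)$. Consider the stratum on which exactly the edges in a given set $Z$ have zero momentum, and let $i_0$ be the number of internal edges in $Z$. Deleting $Z$ leaves $i_0+1$ components, with valences $j_v'\neq1$ by momentum conservation. In each component which has an edge, choose the momentum of one external edge and then proceed vertex by vertex. The stratum therefore has dimension at most
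\begin{flalign}
(i_0+1)\,\nu+\sum_v\phi(j_v')\quad,
\end{flalign}
where an isolated vertex contributes $\nu+\phi(0)=0$. This settles the case $Z=\varnothing$. Checking the cases $j'=0$, $j'=2$ and $j'\geq3$ shows that $\phi(j)-\phi(j')>(j-j')\,\nu/2$ whenever $j\geq 3$ and $j'<j$. Since $\sum_v(j_v-j_v')\geq2i_0$, the dimension is strictly less than $\nu+\sum_v\phi(j_v)$ if $Z\neq\varnothing$.
\end{proof}
Taking $i=0$ and using (C1), the $q(p_i)$ form a regular sequence along $X_N$, the scheme $X_N$ is Cohen-Macaulay and $X_N^\circ$ is dense in it. Moreover $X_N$ is reduced, because $X_N^\circ$ is smooth outside the locus of parallel momenta, whose dimension is at most $D+n-3<(n-1)D-n$. By Proposition \ref{propo:normalform}, the complex $C_N$ is locally on $P_N^\circ$ a sum of a contractible complex and of Koszul complexes for the $q(p_i)$. Its cohomology sheaves are therefore
\begin{flalign}\label{eqn:resolution}
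\HH^0C_N\big|_{P_N^\circ}\,=\,\WW_N\,:=\,\bigotimes_{i\in N}p_i^\ast W\quad,\qquad \HH^jC_N\big|_{P_N^\circ}\,=\,0\quad\text{for }j\neq0\quad,
\end{flalign}
where $\WW_N$ is a vector bundle on $X_N^\circ$.
\sk

Now let $x\in X_N^\circ$ have codimension one. Taking $i=1,2$ in Proposition \ref{propo:kinematics} shows that the channels which are on-shell at $x$ have non-zero momentum, and that no tree contains two of them. If $e=\{I,J\}$ is such a channel, the images of $x$ thus lie in $X_{I^+}^\circ$ and $X_{J^+}^\circ$, and no channel is on-shell at these images. It can happen that several channels are on-shell at $x$, for instance for four massless particles in $D=4$ \cite{NR}.
\begin{defi}\label{def:Smatrix}
A \textit{tree S-matrix} is a family $A=\{A_N\}_{|N|\geq3}$ of rational sections of $\WW_N$, equivariant under bijections, such that for every point $x\in X_N^\circ$ of codimension one
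\begin{flalign}\label{eqn:factorization}
A_N-\sum_{e\text{ on-shell at }x}\frac{\beta_e\big(A_{I^+}\otimes A_{J^+}\big)}{q_e}\qquad\text{is regular at }x\quad.
\end{flalign}
A \textit{tree S-matrix up to order $n$} is such a family defined for $|N|\leq n$.
\end{defi}
This definition is recursive. By (C1), condition \eqref{eqn:factorization} implies that $A_N$ is regular wherever no channel is on-shell. Hence the numerators in \eqref{eqn:factorization} are well-defined germs of $\WW_N/q_e\WW_N$ at $x$, and the choice of lifts to $\WW_N$ is immaterial. For $n=3$ the condition says that $A_N$ is regular on $X_N^\circ$. Note that the definition involves only the one-particle data $(Y,W,\beta)$.
\sk

Let $S$ be an interaction up to order $n-1$ and let $|N|=n$. For a tree $\Gamma$ with at least one internal edge, let $T_\Gamma$ be the rational section of $C_N^0$ obtained by placing $S$ on the vertices and $\Delta$ on the internal edges, and put $T_N':=\sum_\Gamma T_\Gamma$. By the Leibniz rule, $\delta_0T_\Gamma$ consists of terms in which one propagator is replaced by $\partial\Delta=\omega$ and of terms in which $\delta_0$ acts on one vertex. By \eqref{eqn:master}, the latter are minus the sum over all ways of splitting this vertex by a new edge carrying $\omega$. In the sum over $\Gamma$ all terms with at least two internal edges cancel, which leaves
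\begin{flalign}\label{eqn:Ward}
\delta_0T_N'\,=\,O_N\quad.
\end{flalign}
In particular $\delta_0O_N=0$. If $S_N$ solves \eqref{eqn:master}, then $T_N:=S_N+T_N'$ is a cocycle which is regular wherever no channel is on-shell. By \eqref{eqn:resolution} its class is a rational section $A_N(S):=[T_N]$ of $\WW_N$, the \textit{tree amplitude}.
\begin{propo}\label{propo:factorization}
The tree amplitudes of an interaction form a tree S-matrix $A(S)$. More precisely, let $S$ be an interaction up to order $n-1$, let $|N|=n$, and let $\sigma\in C_N^0(U)$ solve $\delta_0\sigma+O_N=0$ on an open set $U\subseteq P_N^\circ$. Then $[\sigma+T_N']$ satisfies \eqref{eqn:factorization}, with respect to the lower amplitudes of $S$, at all points $x\in X_N\cap U$ of codimension one.
\end{propo}
\begin{proof}
Every tree contains at most one channel which is on-shell at $x$. Collecting the trees that contain a given one, we obtain
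\begin{flalign}
\sigma+T_N'\,=\,R+\sum_{e\text{ on-shell at }x}\frac{\Pi_e\big(T_{I^+}\otimes T_{J^+}\big)}{q_e}\quad,
\end{flalign}
where $R$, $T_{I^+}$ and $T_{J^+}$ are regular at $x$. The local splittings of Proposition \ref{propo:normalform} for the external legs define near $x$ an $\OO$-linear cochain map $\pi:C_N\to\WW_N$ which induces \eqref{eqn:resolution}. Modulo $q_e$, the map $\pi\,\Pi_e$ is a cochain map. Its value on $T_{I^+}\otimes T_{J^+}$ thus depends only on the classes of these two cocycles. Representing these classes by sums of tensor products of one-particle cocycles gives the value $\beta_e(A_{I^+}\otimes A_{J^+})$.
\end{proof}
\begin{rem}\label{rem:homotopy}
The derivation of \eqref{eqn:Ward} also works with coefficients in the dg-algebra $\bbC[\tau,\dd\tau]$. It then yields a cocycle $T(\tau)+\dd\tau\,\widetilde{T}(\tau)$, so that $T(1)-T(0)=\delta_0\int_0^1\widetilde{T}(\tau)\,\dd\tau$. For example, suppose that $\Delta'$ is another degree $0$ kernel which is regular for $q\neq0$ and satisfies $\partial\Delta'=\omega$. By (F2) we have $\Delta'-\Delta=\partial\eta$ with $\eta$ regular for $q\neq0$. Using the propagator $\Delta+(\dd_\tau+\partial)(\tau\eta)$, we see that $\Delta$ and $\Delta'$ give the same amplitudes.
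\end{rem}

\section{\label{sec:Moeller}M{\o}ller maps and the reconstruction of interactions}
As in \cite[Section 5]{BGMS}, the observables form the algebra $\Sym\,\FFF'[[\lambda]]$, where $\Sym{}^j\FFF'$ consists of graded symmetric, compactly supported $G^{\otimes j}$-valued distributions on $M^j$. We call a continuous linear map between such spaces \textit{local} if it commutes with translations and, for each double cone in $M$, preserves the property of being supported in that double cone.
\sk

A local map $\FFF'\to\Sym{}^{n-1}\FFF'$ sends delta functions to distributions supported at a point. Since delta functions span a dense subspace, it is the transpose of a multi-differential operator with constant coefficients. By non-degeneracy of $\omega$, it is therefore given by contraction with one distinguished leg, the \textit{root}, of a unique element of $C_N$ which is symmetric in the other $n-1$ legs. A family of such elements, for all $n\geq3$, will be called a \textit{rooted family}. Attaching the factor $\lambda^{n-2}$ to its $n$-th member, a rooted family of degree $j$ defines a derivation of degree $j+1$ of $\Sym\,\FFF'[[\lambda]]$.
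\sk

For a rooted family of degree $0$ with derivation $\delta$, the equation $(\delta_0+\delta)^2=0$ takes the form \eqref{eqn:master}. In each summand, the factor that does not contain the root of $N$ is now rooted at its new leg. In particular, an interaction $S$ defines a Chevalley-Eilenberg differential $\delta_0+\delta_S$ of the kind studied in \cite{BGMS}. The families which are symmetric in all legs correspond to the derivations which are Hamiltonian for the antibracket. These form a dg Lie subalgebra.
\begin{defi}\label{def:Moeller}
A \textit{local M{\o}ller map} from an interaction $S$ to an interaction $S'$ is a local morphism of dg-algebras
\begin{flalign}
K\,=\,\sum_{j=0}^\infty\lambda^jK_j~:~\big(\Sym\,\FFF'[[\lambda]],\,\delta_0+\delta_S\big)~\longrightarrow~\big(\Sym\,\FFF'[[\lambda]],\,\delta_0+\delta_{S'}\big)
\end{flalign}
with $K_0=\id$ and $K_j(\FFF')\subseteq\Sym{}^{j+1}\FFF'$. It is \textit{canonical} if $\log K$ is Hamiltonian.
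\end{defi}
In other words, $K$ is the pull-back along a field redefinition $\Phi\mapsto\Phi+\sum_{j\geq1}\lambda^jF_j(\Phi,\dots,\Phi)$, where each $F_j$ is a multi-differential operator with $j+1$ arguments.
\sk

The obstructions to the existence of local M{\o}ller maps lie in the \textit{global} cohomology of $C_N$. To compare it with \eqref{eqn:resolution} we have to control the soft points. Let
\begin{flalign}
B_N\,:=\,\operatorname{coker}\big(\delta_0:C_N^{-1}\to C_N^0\big)\quad.
\end{flalign}
If $(D,r,n)=(4,1,3)$ and $q(0)=0$, we call the generic points of the subvarieties $\{p_i=0,\ p_j^2=m_a^2\}\subseteq P_N$, for $i\neq j$, \textit{exceptional}. In all other cases no point is exceptional.
\begin{propo}\label{propo:depth}
The module $B_N$ has depth $\geq1$ at all soft points, and depth $\geq2$ at all soft points which are not exceptional. Consequently, the restriction maps
\begin{flalign}\label{eqn:restriction}
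B_N~\longrightarrow~B_N(P_N^\circ)\quad,\qquad\HH^0C_N~\longrightarrow~\WW_N(X_N^\circ)
\end{flalign}
are injective, and they are bijective unless $(D,r,n)=(4,1,3)$. In that case a section of $\WW_N$ lies in the image if it extends to a germ of $\HH^0C_N$ at each exceptional point.
\end{propo}
\begin{proof}
Let $x\in P_N$ be a point whose local ring has dimension $b$. If $x\notin X_N$, then $(C_N)_x$ is contractible by (F2), so $(B_N)_x$ is free. Its depth is $\geq b$, and $b\geq D$ if $x$ is soft.

Now let $x\in X_N$ and suppose that exactly $j$ of the momenta vanish at $x$. Applying Proposition \ref{propo:normalform} to the other legs, $(C_N)_x$ is the sum of a contractible complex and a complex $L$ of finite free modules in degrees $\geq-a$, where
\begin{flalign}\label{eqn:amplitude}
a\,=\,j\,(r+1)+(n-j)\quad.
\end{flalign}
If $n-j\geq3$, then Proposition \ref{propo:kinematics} for the non-zero legs gives $b\geq jD+n-j$. If $n-j=2$, the two non-zero momenta are opposite and $b\geq jD+1$. The case $n-j=1$ does not occur, and for $j=n$ we have $b=(n-1)D$. With $\theta:=D-r-1$ we obtain
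\begin{flalign}\label{eqn:depthbound}
b-a~\geq~\begin{cases}j\,\theta&\text{if }n-j\geq3\quad,\\ j\,\theta-1&\text{if }n-j=2\quad,\\ n\,\theta-D&\text{if }j=n\quad.\end{cases}
\end{flalign}
By \eqref{eqn:dimension} we have $\theta\geq3$, except that $\theta=2$ for $(D,r)=(4,1)$. We also have $n\theta-D\geq2D-3r-3\geq2$. Hence $b-a\geq0$ at all points of $X_N$, and $b-a\geq1$ at its soft points. The value $b-a=1$ at a soft point requires $(D,r,n)=(4,1,3)$, $j=1$ and $b=5$, which means that $x$ is exceptional.

Suppose that $C_N$ has cohomology in negative degrees, and let $x$ be a generic point of the support of $\bigoplus_{i<0}\HH^iC_N$. At $x$ these modules have finite length, so they vanish by (C2), a contradiction. Thus $\HH^iC_N=0$ for $i<0$, and (C2) applies to the part of $L$ in degrees $\leq 0$ at every point of $X_N$. As $(B_N)_x$ is the sum of a free module and the cokernel of $L^{-1}\to L^0$, it has depth $\geq b-a$.

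The statements about $B_N$ now follow from (C3). If a section extends at the exceptional points, its local extensions glue by injectivity, and (C3) applies to the complement of the resulting open set. The statements about $\HH^0C_N=\ker(B_N\to C_N^1)$ follow because $C_N^1$ is free and $P_N^\circ$ is dense.
\end{proof}

We can now prove the uniqueness theorem.
\begin{theo}\label{theo:uniqueness}
For two interactions $S$ and $S'$, the following are equivalent.
\begin{itemize}
\item[(a)] $A(S)=A(S')$.
\item[(b)] There exists a local M{\o}ller map from $S$ to $S'$.
\item[(c)] There exists a canonical local M{\o}ller map from $S$ to $S'$.
\end{itemize}
\end{theo}
\begin{proof}
Clearly (c) implies (b). Assume (b), and let $K$ be a local M{\o}ller map. Then $\xi:=\log K$ is the derivation of a rooted family. Conjugating $\dd_\tau+\delta_0+\delta_S$ by $\exp(\tau\xi)$ gives a rooted solution of \eqref{eqn:master} with coefficients in $\bbC[\tau,\dd\tau]$, which restricts to $S$ at $\tau=0$ and to $S'$ at $\tau=1$. Fix a root in $N$, and root each vertex of a tree at the edge which points towards it. The tree sums are then defined for rooted families, and the cancellation leading to \eqref{eqn:Ward} is unchanged. By Remark \ref{rem:homotopy}, the cocycles $T_N$ of $S$ and $S'$ are cohomologous wherever no channel is on-shell. This proves (a).

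Assume (a), and suppose that $S$ and $S'$ agree in orders $<n$, for some $n\geq3$. For $|N|=n$ they have the same $O_N$ and the same $T_N'$. Hence $S_N-S_N'$ is a polynomial cocycle. Its class in $\WW_N$ vanishes generically, and thus on all of the reduced scheme $X_N^\circ$. By Proposition \ref{propo:depth} we have $S_N-S_N'=\delta_0y$ for some $y\in C_N^{-1}$, which we may take to be symmetric. Let $\xi$ be the Hamiltonian derivation of $y$, which has order $\lambda^{n-2}$. For a suitable sign, $\exp(\pm\xi)$ is a canonical local M{\o}ller map from $S$ to an interaction which agrees with $S'$ up to order $n$. By the first part of the proof this interaction has the same amplitudes, so we can iterate. The composite of all these maps converges $\lambda$-adically, which proves (c).
\end{proof}
The M{\o}ller maps of \cite{BGMS} are continuous cochain maps $K=\id+O(\lambda)$ from $\delta_0$ to $\delta_0+\delta_S$. They need not be multiplicative or satisfy the weight condition of Definition \ref{def:Moeller}. This extra freedom makes no difference.
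\begin{cor}\label{cor:free}
An interaction $S$ admits a M{\o}ller map in the sense of \cite{BGMS} which is a local linear map if and only if $A(S)=0$.
\end{cor}
\begin{proof}
If $A(S)=0$, apply Theorem \ref{theo:uniqueness}. Conversely, let $K$ be such a map and suppose that the amplitudes of order $<n$ vanish. After composing $K$ with the maps from the previous proof, we may assume that $S$ vanishes in orders $<n$. The order $\lambda^{n-2}$ of the cochain map condition then says that $-\partial(K_{n-2})$ is the derivation given by $S_N$, where $|N|=n$. The component $\FFF'\to\Sym{}^{n-1}\FFF'$ of $K_{n-2}$ is local, so it is given by some $y\in C_N^{-1}$, and $S_N=\pm\delta_0y$. Hence $A_N(S)=[S_N]=0$.
\end{proof}
For example, $\Phi^4$-theory admits M{\o}ller maps by \cite{BGMS}, but none of them is local because its four-point amplitude is a non-zero constant.
\sk

We now come to the reconstruction theorem. We write $A_n$, $C_n$, etc.\ for $N=\{1,\dots,n\}$. A three-point amplitude $A_3$ is called \textit{local} if it is the class of a cocycle in $C_3^0$.
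\begin{theo}\label{theo:reconstruction}
Let $A$ be a tree S-matrix. If $(D,r)=(4,1)$, assume that $A_3$ is local. Then there exists an interaction $S$ with $A(S)=A$, and it is unique up to local M{\o}ller maps.

More precisely, for every $(D,r)$ as in \eqref{eqn:dimension} and every $n\geq4$, an interaction up to order $n-1$ extends to order $n$ if and only if its amplitudes extend to a tree S-matrix up to order $n$, and every such extension of the amplitudes is realized.
\end{theo}
\begin{proof}
By Proposition \ref{propo:depth}, or by assumption, $A_3$ is the class of a cocycle. Its symmetrization is an interaction up to order $3$ with amplitude $A_3$. In view of Proposition \ref{propo:factorization} and Theorem \ref{theo:uniqueness}, it remains to prove the following. Let $S$ be an interaction up to order $n-1$ and let $A_N$, with $|N|=n\geq4$, be a symmetric rational section which satisfies \eqref{eqn:factorization} with respect to the amplitudes of $S$. Then there is a symmetric $S_N\in C_N^0$ with $\delta_0S_N+O_N=0$ and $[S_N+T_N']=A_N$.

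Let $U\subseteq P_N^\circ$ be an affine open set. Since $O_N$ is a $1$-cocycle, \eqref{eqn:resolution} provides $\sigma_U\in C_N^0(U)$ with $\delta_0\sigma_U+O_N=0$. By Proposition \ref{propo:factorization}, the rational sections $[\sigma_U+T_N']$ and $A_N$ have the same polar part at every point of codimension one of $X_N\cap U$. By (C1) their difference is regular on $X_N\cap U$, so by \eqref{eqn:resolution} it is the class of a cocycle in $C_N^0(U)$. Subtracting this cocycle from $\sigma_U$, we achieve
\begin{flalign}\label{eqn:localsolution}
\delta_0\sigma_U+O_N\,=\,0\quad,\qquad[\sigma_U+T_N']\,=\,A_N\quad.
\end{flalign}

The difference of two solutions of \eqref{eqn:localsolution} is a cocycle with vanishing class in $\WW_N$, so it is locally exact. The images of the $\sigma_U$ in $B_N$ therefore glue to a section over $P_N^\circ$. Since $n\geq4$, Proposition \ref{propo:depth} extends this section to an element of $B_N$. Choose a representative $S_N\in C_N^0$. It is polynomial in the momenta and satisfies \eqref{eqn:localsolution} on the dense set $P_N^\circ$, so it solves \eqref{eqn:master} on all of $P_N$. Finally, the conditions \eqref{eqn:localsolution} are affine linear and invariant under permutations of $N$. We may thus replace $S_N$ by its symmetrization.
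\end{proof}
\begin{rem}\label{rem:symmetries}
The final averaging step also takes care of symmetries. Suppose that a complex reductive group acts on $V$ by Lorentz transformations and on $G$, preserving $\delta_0$ and $\omega$. By Remark \ref{rem:homotopy} the map $S\mapsto A(S)$ is equivariant. If $A$ and the lower vertices are invariant, then the possible choices of $S_N$ form an invariant coset of $\delta_0C_N^{-1}$, and the Reynolds operator produces an invariant element of it. The same argument applies to a real structure which normalizes the group action. So Lorentz invariance, linear internal symmetries and reality of $A$ can be imposed on $S$ in Theorem \ref{theo:reconstruction}.
\end{rem}
\begin{rem}
The case $n=4$ of Theorem \ref{theo:reconstruction} says that a cubic vertex passes the second order consistency condition of \cite{BH} if and only if its amplitude passes the four-particle test, in the form \eqref{eqn:factorization}. This explains why both methods find the Jacobi identity and the universality of gravitational couplings. More generally, within the scope of the theorem, every no-go result for local Lagrangians is a no-go result for tree S-matrices and conversely.
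\end{rem}

\section{\label{sec:4d}Gauge theories in four dimensions}
In this section $D=4$. We consider free theories of the form
\begin{flalign}\label{eqn:standard}
G\,=\,G_{\mathrm{mat}}\oplus\bigoplus_{s\geq1}G_s\otimes\bbC^{\mu_s}\quad,
\end{flalign}
where the sum is finite and $G_s\otimes\bbC^{\mu_s}$ consists of $\mu_s$ identical copies of the real field of Example \ref{ex:Fronsdal}. In particular, the kinetic terms of these copies have the same sign. We assume that some $\mu_s$ is non-zero, as otherwise $r=0$ and Theorem \ref{theo:reconstruction} is unconditional.
\sk

The matter theory $G_{\mathrm{mat}}$ has $r=0$. It carries an action of $\mathrm{Spin}(4,\bbC)$ preserving $\delta_0$ and $\omega$, and a real structure. By this we mean an antilinear involution $c$ which commutes with real Lorentz transformations and satisfies $c\,\delta_0(p)\,c=\delta_0(-\bar p)$ and $\omega\,(c\otimes c)=\overline{\omega}$. We assume that, for null $p$, the null rotations fixing $p$ act trivially on $W_p$. This allows for massless scalars and spinors, and for massive fields of any spin. A vertex or amplitude $A$ is \textit{real} if $A(-\bar x)=c\,A(x)$, where $c$ acts on all legs.
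\sk

There are two families of isotropic planes in $V$, which we label by $\pm$. They are exchanged by complex conjugation, and each null vector $k\neq0$ lies in exactly one plane of each family. Let $\eps_\pm$ span these planes modulo $k$. The polarizations of $G_s$ at $k$ are spanned by the two helicity states $\eps_\pm^{\otimes s}$ \cite{Fronsdal}, on which null rotations fixing $k$ act trivially. Since the middle component of the witness in Example \ref{ex:Fronsdal} is the identity, and Fronsdal's form is the usual contraction on traceless tensors, the polarization sum of $G_s\otimes\bbC^{\mu_s}$ is
\begin{flalign}\label{eqn:beta4d}
\beta(a\otimes a')\,=\,b_s\,\big(a^+\cdot a'^-+a^-\cdot a'^+\big)\qquad\text{if }\eps_+\cdot\eps_-=-1\quad.
\end{flalign}
Here $a^\pm\in\bbC^{\mu_s}$ is the value of $a$ on $\eps_\pm^{\otimes s}$, the dot is the standard bilinear form and $b_s\neq0$ is a constant. A \textit{duality rotation} is an element $u\in\prod_s\mathrm{U}(\mu_s)$, acting on $W$ by $(a^+,a^-)\mapsto(u_sa^+,\bar u_sa^-)$. It preserves $\beta$, the Lorentz action and the real structure. Hence it acts on real and Lorentz invariant tree S-matrices, as a change of basis of the one-particle states.
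\begin{theo}\label{theo:4d}
Let $A$ be a real and Lorentz invariant tree S-matrix for the free theory \eqref{eqn:standard}. Then there exist a duality rotation $u$ and a real and Lorentz invariant interaction $S$ such that $A(S)=u\,A$.
\end{theo}
By Theorem \ref{theo:reconstruction} and Remark \ref{rem:symmetries}, we only have to find $u$ such that $u\,A_3$ is local. This is achieved by Propositions \ref{propo:soft} and \ref{propo:extension} below. We parametrize $P_3$ by
\begin{flalign}
x(p,k)\,:=\,\big(p-\tfrac{k}{2},\,-p-\tfrac{k}{2},\,k\big)\quad.
\end{flalign}
A \textit{soft pair} $(p,k)$ consists of linearly independent vectors with $p\in Y$ and $k^2=p\cdot k=0$. For small $z\neq0$, the point $x(p,zk)$ then lies in $X_3^\circ$. Evaluating the third leg of $A_3(x(p,zk))$ on $\eps_\pm^{\otimes s}$ defines
\begin{flalign}
a_s^\pm(p,k;z)\,\in\,W_{p-zk/2}\otimes W_{-p-zk/2}\otimes\bbC^{\mu_s}\quad,
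\end{flalign}
which is meromorphic at $z=0$. By Witt's theorem, the soft pairs with $p^2=m^2$ form one orbit of $\mathrm{Spin}(4,\bbC)$ if $m>0$, and two orbits, one for each family of planes, if $m=0$.
\begin{propo}\label{propo:soft}
Let $A$ be a real and Lorentz invariant tree S-matrix up to order $4$. There exist Lorentz equivariant sections $Q_s^\pm(p)\in W_p\otimes W_{-p}\otimes\bbC^{\mu_s}$ over $Y$ such that
\begin{flalign}\label{eqn:soft}
a_s^\pm(p,k;z)\,=\,(\eps_\pm\cdot p)^s\,Q_s^\pm(p)+O(z)
\end{flalign}
for all soft pairs. After a duality rotation, $Q_s^+=Q_s^-$ for all $s$.
\end{propo}
\begin{proof}
Fix real null vectors $k,l$ with $k\cdot l=\tfrac12$. Their orthogonal complement $\Theta$ has a null basis $\eps_\pm$ with $\eps_-=\bar\eps_+$ and $\eps_+\cdot\eps_-=-1$. We label it so that $\eps_\pm$ are the polarization vectors for $k$. For $l$ the two labels are exchanged. Call $p,p'\in Y\cap\Theta$ \textit{admissible} if they are linearly independent and $q(p\pm p')\neq0$. The vector $\alpha_+\eps_++\alpha_-\eps_-$ has square $-2\alpha_+\alpha_-$. Any two mass shells therefore contain an admissible pair: take $|\alpha_+|$ large for $p$ and $|\alpha_-|$ large for $p'$. For the same reason, $(p,-\bar p)$ is admissible if one of the two coordinates of $p\in Y\cap\Theta$ is large enough.
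\sk

\textit{Step 1: Small momentum transfer.} Let $p,p'$ be admissible. Choose null vectors $w,w'\in\Theta$ with $p\cdot w=p'\cdot w'=1$, and put
\begin{flalign}
v:=z\,k+z'\,l\quad,\qquad\tilde p:=p-\tfrac{zz'}{8}\,w\quad,\qquad\tilde p':=p'-\tfrac{zz'}{8}\,w'\quad.
\end{flalign}
Then $v^2=zz'$ and $(\tilde p\pm\tfrac v2)^2=p^2$, and likewise for $p'$. Thus
\begin{flalign}
(z,z')~\longmapsto~\big(\tilde p-\tfrac v2,\,-\tilde p-\tfrac v2,\,\tilde p'+\tfrac v2,\,-\tilde p'+\tfrac v2\big)
\end{flalign}
maps a neighborhood of $0\in\bbC^2$ to $X_4^\circ$. Only the channel $e=\{\{1,2\},\{3,4\}\}$ can be on-shell on a small such neighborhood, and its momentum $v$ vanishes only at the origin. By \eqref{eqn:factorization} and (C1), the section $q_eA_4$ is regular near the image of each point $(z,z')\neq0$, and it equals $\beta_e(A_3\otimes A_3)$ where $q_e=0$. By Hartogs' theorem its pull-back extends to the origin. The restrictions of $\beta_e(A_3\otimes A_3)$ to the two coordinate axes are therefore regular at the origin and take the same value there.

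The exchange of matter fields has these two properties by itself. Indeed, consider the summand of $C_3$ whose third leg lies in $G_{\mathrm{mat}}$. At points of $X_3$ with $p_3=0$ and $p_1\neq0$, we can take $a=3$ in \eqref{eqn:amplitude}, while $b\geq5$. By the proof of Proposition \ref{propo:depth}, this component of $A_3$ is represented by regular cocycles near $x(p,0)$ and $x(p',0)$. Contracting them with $\Pi$ and projecting the external legs to $W$ gives a section which is regular at $(z,z')=0$ and restricts to the matter exchange on both axes. We subtract it and use \eqref{eqn:beta4d}. It follows that
\begin{flalign}\label{eqn:exchange}
\sum_s b_s\,\big(f_s^+(z)+f_s^-(z)\big)\quad,\qquad f_s^\pm(z)\,:=\,a_s^\pm(p,k;z)\cdot a_s^\mp(p',k;-z)\quad,
\end{flalign}
is regular at $z=0$, and that its value there does not change when $k$ is replaced by $l$. The dot contracts the two factors $\bbC^{\mu_s}$.
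\sk

\textit{Step 2: Absence of poles.} Let $g_t$ be the Lorentz transformation which fixes $k,l$ and sends $\eps_\pm$ to $t^{\pm1}\eps_\pm$, with any lift to $\mathrm{Spin}(4,\bbC)$. Lorentz invariance gives
\begin{flalign}
a_s^\pm(g_tp,k;z)\,=\,t^{\mp s}\,g_t\,a_s^\pm(p,k;z)\quad.
\end{flalign}
The pair $(g_tp,p')$ is admissible for all but finitely many $t$. For these $t$, the sum $\sum_sb_s(t^{-s}f_s^++t^sf_s^-)$ is thus regular at $z=0$. Hence each $f_s^\pm$ is regular.

Now take $p'=-\bar p$ and $z$ real. Reality of $A_3$ gives $a_s^\mp(-\bar p,k;-z)=c\,a_s^\pm(p,k;z)$. In a local frame and its conjugate frame, the diagonal components of $f_s^\pm$ are then the squared norms of the $\bbC^{\mu_s}$-valued components of $a_s^\pm(p,k;z)$. So $a_s^\pm(p,k;z)$ is bounded for real $z\to0$, and it has no pole. Every orbit of soft pairs contains a pair $(p,k)$ for which $(p,-\bar p)$ is admissible. Therefore $a_s^\pm$ is regular at $z=0$ for all soft pairs.
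\sk

\textit{Step 3: The leading term.} In this step we fix $p$ and let $k$ vary. Where $\eps_\pm\cdot p\neq0$, the ratio $a_s^\pm(p,k;0)/(\eps_\pm\cdot p)^s$ depends only on the line $\bbC k$, and it is equivariant for the stabilizer of $p$. If $p^2\neq0$, then $\eps_\pm\cdot p$ never vanishes and these lines form a projective conic on which the stabilizer acts transitively. The ratio is then a regular function on this conic, so it is a constant $Q_s^\pm(p)$.

If $p^2=0$, then $k$ lies in one of the two isotropic planes through $p$, say in the plane $\Lambda$ of the family $+$. For $k\in\Lambda\setminus\bbC p$ we have $\eps_-\cdot p\neq0$ and $\eps_+\cdot p=0$. The null rotations fixing $p$ act transitively on the lines in $\Lambda$ other than $\bbC p$, and trivially on $W_{\pm p}$. So the ratio for the sign $-$ is a constant $Q_s^-(p)$. For the sign $+$ we have $\eps_+\in\Lambda/\bbC k$, and the value of $A_3(x(p,k))$ on $\eps_+^{\otimes s}$ has the form $(k\wedge\eps_+)^sF(k)$, where we identify $\bigwedge^2\Lambda\cong\bbC$. The section $F$ is regular on a punctured neighborhood of $0\in\Lambda$, hence at $0$ by Hartogs' theorem. Thus $a_s^+(p,k;z)=O(z^s)$, as \eqref{eqn:soft} requires. The other plane defines $Q_s^+(p)$ in the same way. This proves \eqref{eqn:soft}. The sections $Q_s^\pm$ are equivariant, and so they are regular on each mass shell.
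\sk

\textit{Step 4: The duality rotation.} Return to the frame $k,l,\eps_\pm$ and to an admissible pair. Put $\rho:=(\eps_+\cdot p)(\eps_-\cdot p')$ and $\rho':=(\eps_-\cdot p)(\eps_+\cdot p')$. Linear independence means that $\rho\neq\rho'$. Comparing the values of \eqref{eqn:exchange} at $z=0$ for $k$ and for $l$ gives
\begin{flalign}
\sum_sb_s\,\big(\rho^s-\rho'^s\big)\,\Big(Q_s^+(p)\cdot Q_s^-(p')-Q_s^-(p)\cdot Q_s^+(p')\Big)\,=\,0\quad.
\end{flalign}
Replacing $p$ by $g_tp$ and using equivariance replaces $\rho^s-\rho'^s$ by $t^{-s}\rho^s-t^s\rho'^s$. These functions of $t$ are linearly independent, so for every $s$
\begin{flalign}\label{eqn:Dirac}
Q_s^+(p)\cdot Q_s^-(p')\,=\,Q_s^-(p)\cdot Q_s^+(p')\quad.
\end{flalign}
Let $\mathcal{Q}_s\subseteq\bbC^{\mu_s}\oplus\bbC^{\mu_s}$ be spanned by the components of $(Q_s^+(p),Q_s^-(p))$, for all $p\in Y$. By equivariance, the span of the components at $p$ depends only on the mass shell of $p$. Hence \eqref{eqn:Dirac} shows that $y^+\cdot y'^-=y^-\cdot y'^+$ for all $(y^+,y^-),(y'^+,y'^-)\in\mathcal{Q}_s$.

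Reality gives $Q_s^\mp(-\bar p)=(-1)^s\,c\,Q_s^\pm(p)$, so $\mathcal{Q}_s$ is stable under $(y^+,y^-)\mapsto(\overline{y^-},\overline{y^+})$. It is therefore spanned by the vectors $(y,\bar y)$ which it contains. These $y$ form a real subspace of $\bbC^{\mu_s}$ on which the Hermitian product $y\cdot\bar y'$ is real. An orthonormal real basis of this subspace is orthonormal for the Hermitian product, so some $u_s\in\mathrm{U}(\mu_s)$ maps the subspace into $\bbR^{\mu_s}$. The rotation $u=(u_s)$ also acts on the first two legs, but this does not change the span of the components. For $u\,A$, the space $\mathcal{Q}_s$ thus lies in the diagonal, which means that $Q_s^+=Q_s^-$.
\end{proof}

\begin{propo}\label{propo:extension}
A three-point amplitude which satisfies \eqref{eqn:soft}, with regular sections $Q_s^+=Q_s^-$ for all $s$, is local.
\end{propo}
\begin{proof}
By Proposition \ref{propo:depth} and permutation symmetry, it suffices to extend $A_3$ at the generic point $x$ of $\{k=0,\ p^2=m^2\}$, for each mass $m$. The component whose third leg is a matter field extends, as we saw in Step 1 above. So we may assume that the third leg lies in one copy of $G_s$. In the local ring $\OO_x$ of $P_3$, the elements $q(p_1)$ and $q(p_2)$ form a regular sequence which generates the ideal
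\begin{flalign}
\mathfrak{a}\,=\,\big(p\cdot k,\ p^2-m^2+\tfrac14k^2\big)\quad.
\end{flalign}
Applying Proposition \ref{propo:normalform} to the first two legs trivializes $W$ on these legs. It also gives a quasi-isomorphism from our summand of $(C_3)_x$ to a sum of copies of $\big((\OO_x/\mathfrak{a})\otimes G_s,\delta_0(k)\big)$. We have to represent each component $a$ of $A_3$ by a $0$-cocycle of this complex.

Let $\bbL$ be the function field of the quadric $p^2=m^2$. The local ring $\OO_x/(\mathfrak{a},k^2)$ of $X_3$ is the localization at $k=0$ of the graded ring $\bbL[k]/(p\cdot k,k^2)$. This is the homogeneous coordinate ring of a reduced conic in the projective plane $\bbP^2=\{p\cdot k=0\}$ over $\bbL$. The component $a$ is a section of $W$ over the punctured spectrum of the local ring. Hence there is $f\in\bbL[k]$ with $f(0)=1$ such that $f\,a=\sum_da_d$ is a finite sum of sections over the punctured cone, with $a_d$ homogeneous of degree $d$ in $k$. By \eqref{eqn:soft} we have $a_d=0$ for $d<0$.

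We claim that each $a_d$ is the class of some $j_d\in\bbL[k]\otimes G_s^0$ with $\delta_0(k)j_d\equiv0$ modulo $p\cdot k$. For $d=0$, the hypothesis says that $a_0$ is an $\bbL$-multiple of the class of the functional which contracts a tensor with $p^{\otimes s}$. The gauge variation of this functional is divisible by $p\cdot k$, as claimed. For $d\geq1$, consider the complex of sheaves on $\bbP^2$
\begin{flalign}
\OO(d-3)\otimes G_s^{-2}\longrightarrow\OO(d-2)\otimes G_s^{-1}\longrightarrow\OO(d)\otimes G_s^0\longrightarrow\OO(d+1)\otimes G_s^1\quad.
\end{flalign}
Since $k^2$ does not vanish identically on $\bbP^2$, Proposition \ref{propo:normalform} shows that its cohomology is concentrated in degree $0$. The section $a_d$ is a global section of this cohomology sheaf. The sheaf $\mathcal{I}$ of $0$-coboundaries is resolved by the first two terms. As
\begin{flalign}
H^1\big(\bbP^2,\OO(d-2)\big)\,=\,0\,=\,H^2\big(\bbP^2,\OO(d-3)\big)\qquad\text{for }d\geq1\quad,
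\end{flalign}
we have $H^1(\bbP^2,\mathcal{I})=0$. So $a_d$ lifts to a global cocycle, which proves the claim.

Lift $\sum_dj_d$ to an element $j\in\OO_x\otimes G_s^0$. Then $\delta_0j=(p\cdot k)\,g_1+(p^2-m^2)\,g_2$ with $g_1,g_2\in\OO_x\otimes G_s^1$. Let $h$ be the witness of Example \ref{ex:Fronsdal}. Since $g_2$ has top degree, $\delta_0hg_2=k^2g_2$. Therefore $j':=j+\tfrac14hg_2$ is a cocycle modulo $\mathfrak{a}$. It still represents $f\,a$, because the de Donder operator annihilates the transverse traceless tensors $\eps_\pm^{\otimes s}$. Dividing $j'$ by a lift of $f$, which is a unit of $\OO_x$, gives the required cocycle.
\end{proof}
This completes the proof of Theorem \ref{theo:4d}.
\begin{ex}\label{ex:dyon}
Consider a Maxwell field and a massive complex scalar. If $A_3$ is local, then at $k=0$ its scalar-scalar-photon component is given by a vector $j(p)$. Gauge invariance to first order in $k$ says that $j(p)\cdot k=0$ whenever $p\cdot k=0$. So $j(p)$ is proportional to $p$, and $Q_1^+=Q_1^-$.

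Now start from the amplitudes of scalar electrodynamics with charge $g\neq0$. Multiply the amplitude with $n_\pm$ photons of helicity $\pm$ by $t^{n_+-n_-}$. By \eqref{eqn:beta4d} the result is a tree S-matrix, with $Q_1^\pm$ proportional to $t^{\pm1}g$. For $|t|=1$ and $t\neq\pm1$ it is real and Lorentz invariant, but it does not arise from an interaction. So the duality rotation in Theorem \ref{theo:4d} is needed.

Next put $g=1/t$. The $n$-point amplitudes then scale as $t^{n_+-n_--(n-2)}$, and they vanish unless $n_+\leq n-2$. Hence they are polynomial in $1/t$, and their values at $1/t=0$ form a Lorentz invariant tree S-matrix with $Q_1^+\neq0=Q_1^-$. No rescaling of the helicity states makes its three-point amplitude local. So reality is needed as well.
\end{ex}
\begin{rem}
For three massless particles whose helicities satisfy $h_1+h_2+h_3>0$, the standard amplitude $[12]^{h_1+h_2-h_3}[23]^{h_2+h_3-h_1}[31]^{h_3+h_1-h_2}$ of \cite{BC} has $a^\pm_s$ of order $z^{h_1+h_2}$. A local amplitude has no pole at $z=0$. Thus the amplitude is not local if the third particle is a gauge field and $h_1+h_2<0$. An example is the minimal gravitational coupling $(h_1,h_2,h_3)=(2,-s,s)$ with $s>2$, in agreement with \cite{CJM}. Proposition \ref{propo:depth} shows that this phenomenon has no analogue for $n\geq4$ or $D\geq5$, and Proposition \ref{propo:soft} shows that such a pole cannot occur in a real and Lorentz invariant tree S-matrix. We have not treated gauge fields of half-integer spin in this section.
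\end{rem}

\end{document}
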